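\documentclass[11pt,letterpaper]{article}

\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Ex}{Example}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ddd}{\mathrm{d}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\pd}[2]{\frac{\partial#1}{\partial#2}}

\title{Poisson brackets as Nijenhuis brackets and a short solution of the Eisenhart--St\"ackel problem in the non-diagonal case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bolsinov, Konyaev and Matveev that describes the nondegenerate integrable systems with quadratic integrals whose Killing $(1,1)$-tensors commute as operators. Both directions follow from one identity: in suitable coordinates, the Poisson brackets of the integrals are cubic forms in the momenta, and their coefficients are the components of the Nijenhuis brackets of $n$ commuting operator fields. The coordinates, and the auxiliary condition under which the identity holds, are obtained by translating the momenta by a closed $1$-form. The argument applies in every dimension and to every Segre characteristic.
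\end{abstract}

\section{Introduction}

We consider $n$ Poisson commuting functions
$$
F_s=h_s^{ij}(x)\,p_ip_j,\qquad s=1,\dots,n,
$$
on the cotangent bundle of an $n$-dimensional manifold $\mathsf M$, with $\det(\partial F/\partial p)\neq0$ for generic $p$. When $h_1$ is nondegenerate, these are integrals of a geodesic flow, and $K_s=h_sh_1^{-1}$ are its Killing $(1,1)$-tensors. The Eisenhart--St\"ackel problem asks for all such systems with $K_rK_s=K_sK_r$.

The classical examples are due to P.~St\"ackel \cite{Stackel}, and their intrinsic characterisation was begun by L.~Eisenhart \cite{Eisenhart}. E.~Kalnins and W.~Miller \cite{KM} showed that there are no others if the $K_s$ are simultaneously diagonalisable; see also \cite{AM}. A.~Bolsinov, A.~Konyaev and V.~Matveev constructed systems with Jordan blocks in \cite{BKM1} and settled the general case in \cite[Theorems 5 and 6]{BKM2}. According to their result, the systems in question are exactly those defined by
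\begin{equation}\label{eq:square}
F_sM^s=(p_iM^i)^2 .
\end{equation}
Here $M^1,\dots,M^n$ are Nijenhuis operators forming a basis of a symmetry algebra, and the $p_i$ are conjugate to coordinates $u^i$ with $\ddd u^i=M^{i*}\alpha$ for a common conservation law $\alpha$. We reprove both theorems in full, as Theorems \ref{t2} and \ref{t3} below.

The proof in \cite{BKM2}, the only earlier one known to us, works with an $n$-parameter family of level sets of the integrals. For the direct statement, each level set is written by means of an operator square root. One then needs to know that the symmetry algebra is closed under products, inverses and such roots, and that all its elements inherit the conservation law $\alpha$. For the converse, a complete integral $W(u,c)$ of the Hamilton--Jacobi equations is encoded in a family of operators. This family is identified with a square root and differentiated three times in $c$.

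None of these steps is needed here. Let $a^{ij}_s$ be the structure functions of the operators $M^i$. If the $1$-forms $a^{ij}_s\ddd u^s$ are closed, then
\begin{equation}\label{eq:main}
\{F_r,F_s\}=2\,T^{ijk}_{rs}\,p_ip_jp_k,\qquad
T^{ijk}_{rs}=\ddd u^k\bigl(\langle M^i,M^j\rangle(\partial_r,\partial_s)\bigr),
\end{equation}
where $\langle\,,\rangle$ is the Nijenhuis bracket \eqref{eq:bracket}, and $T^{ijk}_{rs}$ is symmetric in $i,j,k$. So the Poisson brackets vanish if and only if the Nijenhuis brackets do. Moreover, the vanishing of either kind of bracket forces the forms to be closed. For the Poisson brackets this is seen by substituting $p+\alpha$ for $p$.

Several ingredients are borrowed. The linear algebra, the coordinates attached to one level set and the Leibniz rule in Lemma \ref{l:basis} follow \cite{BKM1,BKM2}. Formula \eqref{eq:curl} is the computation in \cite[Lemma 3.2]{BKM2}; for a single operator, compare \cite[Lemma 1]{Magri}. Closedness of the forms $a^{ij}_s\ddd u^s$ is the condition with which F.~Magri defines his ``square of $1$-forms'' \cite{Magri}. Translating the momenta is modelled on the argument shift method \cite{MF}. A different family of quadratic Hamiltonians built from structure constants appears in \cite{KoMa}. What we add is identity \eqref{eq:main}, its use in both directions, and the application of the shift to this problem. All ingredients are proved below, apart from textbook facts.

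The paper has three further sections:
\begin{itemize}
\item Section \ref{s2} contains the required linear algebra.
\item Section \ref{s3} proves that the two kinds of brackets vanish simultaneously (Theorem \ref{t1}).
\item Section \ref{s4} deduces the construction of the integrable systems and its converse.
\end{itemize}
As in \cite{BKM2}, all statements are local. The data may be smooth or real analytic. Repeated indices are summed.

\section{Commuting operators and their structure constants}\label{s2}

Let $M^1,\dots,M^n$ be commuting operators on an $n$-dimensional vector space $V$. We keep the names given in \cite{BKM2} to the following two conditions:
\begin{itemize}
\item[(A1)] for some $\xi\in V$, the vectors $M^i\xi$ form a basis of $V$;
\item[(A2)] for some $\alpha\in V^*$, the covectors $e^i=M^{i*}\alpha$ form a basis of $V^*$.
\end{itemize}

\begin{Lemma}\label{l:alg}
Assume {\rm (A2)}, and take components in the basis $e^i$ and its dual.
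\begin{enumerate}
\item An operator commuting with all $M^i$ is a unique linear combination of them. In particular, $M^iM^j=a^{ij}_sM^s$ with $a^{ij}_s=a^{ji}_s$.
\item We have $(M^i)^j_s=a^{ij}_s$ and $a^{ij}_s\alpha_j=\delta^i_s$.
\item The quantities $c^{ijk}_s=a^{ij}_ma^{mk}_s$ are symmetric in $i,j,k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $B$ commute with all $M^i$. There are unique $f_i$ with $B^*\alpha=f_ie^i$. The operator $B^*-f_iM^{i*}$ annihilates $\alpha$ and commutes with each $M^{j*}$, so it annihilates each $e^j$. Thus $B=f_iM^i$. Applying the dual of $M^iM^j=a^{ij}_sM^s$ to $\alpha$ gives $M^{i*}e^j=a^{ij}_se^s$. Hence also $e^i=M^{i*}(\alpha_je^j)=a^{ij}_s\alpha_je^s$. The last statement holds because $M^iM^jM^k=c^{ijk}_sM^s$.
\end{proof}

\section{Nijenhuis brackets and Poisson brackets}\label{s3}

For commuting operator fields $L$ and $M$, the expression
\begin{equation}\label{eq:bracket}
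\langle L,M\rangle(\xi,\eta)=LM[\xi,\eta]+[L\xi,M\eta]-L[\xi,M\eta]-M[L\xi,\eta]
\end{equation}
is a tensor \cite{Nijenhuis}. If it vanishes, $L$ and $M$ are called \emph{strong symmetries} of each other. This relation is symmetric, since $\langle L,M\rangle(\xi,\eta)=-\langle M,L\rangle(\eta,\xi)$. The tensor $\langle M,M\rangle$ is the Nijenhuis torsion of $M$. A \emph{conservation law} of $M$ is a $1$-form $\alpha$ such that $\alpha$ and $M^*\alpha$ are both closed.

We regard a symmetric form on $T^*\mathsf M$ also as a map $T^*\mathsf M\to T\mathsf M$. We write $\partial_s=\partial/\partial u^s$ and use the convention
$$
\{F,G\}=\pd{F}{p_m}\,\partial_mG-\pd{G}{p_m}\,\partial_mF .
$$

\begin{Lemma}\label{l:shift}
Let the functions $F_s=h_s(p,p)$ Poisson commute and let $\alpha$ be a closed $1$-form. Put $\xi_s=h_s\alpha$ and $\ell_s=p(\xi_s)$. Then
\begin{equation}\label{eq:shift}
\{\ell_r,F_s\}+\{F_r,\ell_s\}=0 .
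\end{equation}
If the functions $h_s(\alpha,\alpha)$ are constant, then also $[\xi_r,\xi_s]=0$.
\end{Lemma}

\begin{proof}
Since $\alpha$ is closed, the translation $p\mapsto p+\alpha$ is symplectic. Therefore the functions
$$
h_s(p+\alpha,p+\alpha)=F_s+2\ell_s+h_s(\alpha,\alpha)
$$
Poisson commute. The terms of degree two in $p$ in their brackets give \eqref{eq:shift}. If $h_s(\alpha,\alpha)$ are constant, the terms of degree one give $0=\{\ell_r,\ell_s\}=p([\xi_r,\xi_s])$.
\end{proof}

Call a collection $(M^1,\dots,M^n;\alpha)$ \emph{admissible} if the operator fields $M^i$ commute, $\alpha$ is a conservation law of each of them, and the forms $M^{i*}\alpha$ are pointwise linearly independent. For such a collection, choose coordinates with $\ddd u^i=M^{i*}\alpha$ and let $p_i$ be the conjugate momenta. Lemma \ref{l:alg} applies at each point with $e^i=\ddd u^i$, and we set
\begin{equation}\label{eq:F}
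F_s=a^{ij}_s(u)\,p_ip_j,\qquad\text{where}\quad M^iM^j=a^{ij}_sM^s .
\end{equation}
This is the same as \eqref{eq:square}.

\begin{Theorem}\label{t1}
For an admissible collection, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\langle M^i,M^j\rangle=0$ for all $i,j$;
\item[\rm(b)] the functions \eqref{eq:F} Poisson commute.
\end{itemize}
\end{Theorem}

\begin{proof}
We first show that each of (a) and (b) implies
\begin{equation}\label{eq:closed}
\partial_ra^{ij}_s=\partial_sa^{ij}_r .
\end{equation}
By Lemma \ref{l:alg}, $M^i\partial_r=a^{im}_r\partial_m$. The closed form $\alpha$ takes the constant value $\delta^i_r$ on this vector field, so $\alpha([M^i\partial_r,M^j\partial_s])=0$. Hence
$$
\alpha\bigl(\langle M^i,M^j\rangle(\partial_r,\partial_s)\bigr)
=-\ddd u^i([\partial_r,M^j\partial_s])-\ddd u^j([M^i\partial_r,\partial_s])
=\partial_sa^{ij}_r-\partial_ra^{ij}_s ,
$$
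and (a) implies \eqref{eq:closed}. If (b) holds, apply Lemma \ref{l:shift}. We have $\ell_s=a^{ij}_s\alpha_jp_i=p_s$, so \eqref{eq:shift} reads $\partial_rF_s=\partial_sF_r$. This is again \eqref{eq:closed}.

We may therefore assume \eqref{eq:closed}. By \eqref{eq:bracket}, the $k$-th component of $\langle M^i,M^j\rangle(\partial_r,\partial_s)$ is
\begin{equation}\label{eq:T}
T^{ijk}_{rs}=a^{im}_r\,\partial_ma^{jk}_s-a^{jm}_s\,\partial_ma^{ik}_r
-a^{ik}_m\,\partial_ra^{jm}_s+a^{jk}_m\,\partial_sa^{im}_r .
\end{equation}
Contract \eqref{eq:T} with $p_ip_jp_k$. The first two terms give $\frac12\{F_r,F_s\}$. The last two give $F_mp_j(\partial_sa^{jm}_r-\partial_ra^{jm}_s)$, which is zero. This proves
$$
\{F_r,F_s\}=2\,T^{ijk}_{rs}\,p_ip_jp_k .
$$
Next, use \eqref{eq:closed} in the first two terms of \eqref{eq:T} to replace $\partial_ma^{jk}_s$ by $\partial_sa^{jk}_m$ and $\partial_ma^{ik}_r$ by $\partial_ra^{ik}_m$. We obtain
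\begin{equation}\label{eq:curl}
T^{ijk}_{rs}=\partial_s\bigl(a^{jk}_ma^{mi}_r\bigr)-\partial_r\bigl(a^{ik}_ma^{mj}_s\bigr)
=\partial_sc^{ijk}_r-\partial_rc^{ijk}_s ,
\end{equation}
which is symmetric in $i,j,k$ by Lemma \ref{l:alg}. A cubic form vanishes if and only if its symmetric coefficients vanish. Thus (a) and (b) are equivalent.
\end{proof}

\begin{Ex}
Let $n=2$, let $f(u^1,u^2)$ be any function, and denote its partial derivatives by subscripts. The collection
$$
M^1=\Id,\qquad M^2=\begin{pmatrix}0&1\\ f_1&f_2\end{pmatrix},\qquad \alpha=\ddd u^1
$$
is admissible and satisfies \eqref{eq:closed}. Here $F_1=p_1^2+f_1p_2^2$ and $F_2=2p_1p_2+f_2p_2^2$. With $\tau=f_1f_{22}-f_2f_{12}-f_{11}$, one finds
$$
\{F_1,F_2\}=2\tau\,p_2^3,\qquad \langle M^2,M^2\rangle(\partial_1,\partial_2)=\tau\,\partial_2 ,
$$
in agreement with \eqref{eq:main}. In particular, \eqref{eq:closed} alone is weaker than (a) and (b).
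\end{Ex}

\section{Application to the Eisenhart--St\"ackel problem}\label{s4}

To state the results in their original form, we recall the terminology of \cite{BKM2}. Let $N^1,\dots,N^n$ be commuting operator fields that satisfy (A1) and (A2) at each point, with $\langle N^i,N^j\rangle=0$ for all $i,j$. Their \emph{symmetry algebra} $\Sym$ consists of their common strong symmetries. A \emph{basis} of $\Sym$ is a set of $n$ elements of $\Sym$ such that every element is a linear combination of them with functional coefficients. By Lemma \ref{l:alg}, the $N^i$ form a basis. The next lemma is needed only to allow other bases in Theorem \ref{t2}.

\begin{Lemma}\label{l:basis}
Any $L,M\in\Sym$ commute and satisfy $\langle L,M\rangle=0$.
\end{Lemma}

\begin{proof}
By Lemma \ref{l:alg}, $L$ and $M$ are functional combinations of the $N^j$, so they commute. Write $M=f_jN^j$. For $B\in\Sym$ we have $\langle B,N^j\rangle=0$, so the Leibniz rule in \eqref{eq:bracket} gives
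$$
\langle B,M\rangle(\xi,\eta)=\ddd f_j(B\xi)\,N^j\eta-\ddd f_j(\xi)\,BN^j\eta .
$$
The right-hand side is linear in $B$ over functions. It vanishes for $B=N^1,\dots,N^n$ because $M\in\Sym$. Hence it vanishes for $B=L$.
\end{proof}

\begin{Theorem}[{\cite[Theorem 5]{BKM2}}]\label{t2}
Take a basis $M^1,\dots,M^n$ of a symmetry algebra and a common conservation law $\alpha$ of the $M^i$ such that the forms $M^{i*}\alpha$ are pointwise linearly independent. In coordinates with $\ddd u^i=M^{i*}\alpha$, define $F_s$ by \eqref{eq:F} and put $h_s=(a^{ij}_s)$. Then:
\begin{enumerate}
\item $\{F_r,F_s\}=0$ for all $r,s$.
\item At every point of $\mathsf M$, $\det(\partial F/\partial p)\neq0$ for generic $p$.
\item Each $M^i$ is self-adjoint with respect to each $h_s$. If $h_1$ is nondegenerate, the Killing tensors $K_s=h_sh_1^{-1}$ satisfy
$$
M^i=a^{is}_1K_s .
$$
Thus they commute, and they form the basis dual to $M^1,\dots,M^n$ with respect to the Frobenius form $b(M^i,M^j)=a^{ij}_1$.
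\end{enumerate}
\end{Theorem}

\begin{proof}
By Lemma \ref{l:basis}, the collection is admissible and satisfies (a). So the first statement follows from Theorem \ref{t1}.

The matrix $\partial F_s/\partial p_i=2a^{ij}_sp_j$ equals $2\delta^i_s$ at $p=\alpha$. Its determinant is therefore a nonzero polynomial in $p$, which is the second statement.

The third statement expresses the symmetry of $c^{ijk}_s$. Indeed, $h_s(M^{i*}\ddd u^j,\ddd u^k)=c^{ijk}_s$ is symmetric in $j,k$, and $b(M^iM^j,M^k)=c^{ijk}_1$ is symmetric in $i,j,k$. Finally, $M^ih_1$ and $a^{is}_1h_s$ both have $(j,k)$-component $c^{ijk}_1$, so $M^i=a^{is}_1K_s$. Inverting the matrix $(a^{is}_1)$ expresses the $K_s$ through the $M^i$ and gives $b(M^i,K_s)=\delta^i_s$.
\end{proof}

We now turn to the converse.

\begin{Theorem}[{\cite[Theorem 6]{BKM2}}]\label{t3}
Let $F_s=h_s^{ij}(x)p_ip_j$, $s=1,\dots,n$, be functions on $T^*\mathsf M$ such that
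\begin{itemize}
\item[\rm(i)] $\{F_r,F_s\}=0$ for all $r,s$;
\item[\rm(ii)] $\det(\partial F/\partial p)\neq0$ for generic $p\in T^*_{x_0}\mathsf M$;
\item[\rm(iii)] $h_1$ is nondegenerate and the operators $K_s=h_sh_1^{-1}$ commute.
\end{itemize}
Then near $x_0$ the $F_s$ are the functions of Theorem \ref{t2} for some symmetry algebra, some basis $M^1,\dots,M^n$ of it and some common conservation law $\alpha$.
\end{Theorem}

\begin{proof}
Choose $p^0\in T^*_{x_0}\mathsf M$ at which the determinant in (ii) is nonzero. By the implicit function theorem, the common level set of the $F_s$ through $(x_0,p^0)$ is locally the graph of a $1$-form $\alpha$. A regular level set of $n$ commuting functions is Lagrangian, so $\alpha$ is closed. The vector fields $\xi_s=h_s\alpha$ have components $\frac12\,\partial F_s/\partial p_i$ evaluated at $p=\alpha$, so they are linearly independent near $x_0$. They commute by Lemma \ref{l:shift}, since the functions $h_s(\alpha,\alpha)$ are constant. Take coordinates $u^1,\dots,u^n$ with
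$$
\partial_s=h_s\alpha,\qquad\text{that is,}\qquad h^{ij}_s\alpha_j=\delta^i_s .
$$

In these coordinates, define operator fields by
$$
(M^i)^j_s=h^{ij}_s,\qquad\text{that is,}\qquad M^i\partial_s=h_s\,\ddd u^i .
$$
Then $M^{i*}\alpha=\ddd u^i$, so $\alpha$ is a common conservation law and (A2) holds. The vectors $M^i\partial_1=h_1\ddd u^i$ are linearly independent, so (A1) holds too.

We check that the $M^i$ commute. We have $K_s\partial_1=h_s\alpha=\partial_s$. Hence (iii) gives $K_s\partial_r=K_sK_r\partial_1=K_r\partial_s$, and
$$
M^i\partial_s=K_sh_1\ddd u^i=h_1^{ir}K_s\partial_r=h_1^{ir}K_r\partial_s .
$$
Thus the $M^i=h_1^{ir}K_r$ are combinations of commuting operators.

The collection $(M^1,\dots,M^n;\alpha)$ is therefore admissible. By Lemma \ref{l:alg}, its structure functions are $a^{ij}_s=(M^i)^j_s=h^{ij}_s$, so the functions \eqref{eq:F} are the given $F_s$. By (i) and Theorem \ref{t1}, $\langle M^i,M^j\rangle=0$ for all $i,j$. Consequently the $M^i$ define a symmetry algebra and form a basis of it.
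\end{proof}

\begin{Remark}
No eigenvalues or normal forms were used, so the proofs remain valid at points where the Segre characteristic changes. Condition (A1) plays no role in Theorem \ref{t1}, which therefore also covers commutative algebras that are not Frobenius.
\end{Remark}

\end{document}
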